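\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\one}{\mathbf 1}
\newcommand{\oT}{\mathring T}
\newcommand{\oR}{\mathring R}
\newcommand{\oP}{\mathring\Pi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Bunimovich--Su expansion\\ for polynomial escape rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunimovich and Su found a two-term expansion for the probability that an orbit
of a slowly mixing non-uniformly expanding system avoids a small hole up to time
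$n$. We give a short proof of their theorem without operator renewal theory. By
Kac's formula, the two terms are the contributions of single excursions from the
base and of pairs of excursions. The remainder is controlled by the three
longest excursions. The proof needs fewer hypotheses than the original one, and
it shows how the remainder depends on the hole.
\end{abstract}

\tableofcontents

\section{Introduction}

The ergodic theorem does not distinguish between two subsets of equal measure,
since a typical orbit visits them with the same frequency. Over a finite time,
however, one of them may be easier to reach than the other. To measure this
effect, one regards a subset $H$ as a hole and studies the probability that an
orbit has not entered $H$ by time $n$.

Bunimovich and Yurchenko \cite{BY11} asked how this probability depends on the
position of the hole. For exponentially mixing systems the position already
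affects the exponential rate of escape \cite{BY11,KL09,FP,BDT}. Slowly mixing
systems behave differently. For intermittent maps, Demers and Fernandez
\cite{DF} proved that the decay is polynomial, and Su \cite{Su} gave a short
derivation of its order for the invariant measure. Bunimovich and Su \cite{BS}
then showed, for a general class of towers, that the leading term is the same
for all small holes, and they computed the second term, in which the hole
appears. Their proof is the only one known to us. It adapts the operator
renewal theory of Sarig and Gou\"ezel \cite{Sarig,Gouezel} to open systems.
Recent work on conditional limit laws \cite{Duvall,WS} also relies on open
renewal operators.

We prove the main theorem of \cite{BS} by a direct count. An orbit going from
$H$ back to $H$ consists of excursions from the base of the tower. The survival
probability is the integral of an elementary function of their lengths, and we
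expand this function by inclusion--exclusion up to pairs. The differences from
\cite{BS} are as follows.

\begin{enumerate}
\item Generating functions do not appear. The renewal equation, the regularity
of operator-valued functions on the disk, the spectral analysis along the unit
circle and the Wiener-type inversion lemma are replaced by Kac's formula and an
inequality for integers (Lemma \ref{three}).
\item Only one operator has to be perturbed, and a Neumann series suffices for
it (Lemma \ref{gap}). We use neither the Keller--Liverani theorem \cite{KL99}
nor its extension in \cite{BS}. The fine estimate of the spectral projection
follows from the eigenvalue equation (Lemma \ref{proj}).
\item The result is somewhat stronger. Two hypotheses are removed, the exponent
in the error of the coefficient is larger, and the dependence of the remainder
on the hole is explicit (Remarks \ref{hyp} and \ref{compare}).
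\end{enumerate}

Several ingredients come from earlier work. The relation between hitting and
return times is classical \cite{Kac,HLV}. Splitting a symmetric function into
terms of one and two variables is in the spirit of Hoeffding \cite{Hoeffding}.
For independent heavy-tailed summands, second-order expansions of random sums
were obtained by Omey and Willekens \cite{OW}. The conclusion of Lemma \ref{gap}
is standard \cite{KL99}, and its proof uses a weighted norm of the kind employed
by Baladi and Young \cite{BaY}. From \cite[Section 5.4]{BS} we take the
observation that the first images of a small hole miss the long excursions, and
the splitting of the final sum at $n/2$. Apart from textbook functional
analysis, the only result used without proof is Hennion's theorem
\cite{Hennion}, applied to the closed system.

\medskip\noindent
\textbf{Structure of the paper:} Section \ref{model} describes the model and
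Section \ref{main} states the theorem. Section \ref{prelim} contains three
lemmas and ends with a scheme of the proof, which is carried out in Section
\ref{proofsec}. Section \ref{where} compares two holes.

\medskip\noindent
Our notation is as follows.
\begin{enumerate}
\item $a\precsim b$ and $a=O(b)$ mean $|a|\le Cb$, where $C$ depends only on the
system and the constants in Definition \ref{tower}. In particular, $C$ never
depends on the hole. $a\approx b$ means $a\precsim b\precsim a$.
\item $\Leb_X$ is the normalized Lebesgue measure on $X$. Integrals with no
measure indicated, and the $L^1$ norm $|\cdot|_1$, refer to $\Leb_X$.
\item $x^+=\max\{x,0\}$. Sums over $a+b=n-1$ run over integers $a,b\ge0$.
\end{enumerate}

\section{An abstract model}\label{model}

\begin{definition}[Open polynomial towers]\label{tower}
The base $X$ is a finite union of bounded connected Riemannian manifolds of
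dimension $d$. Given $R:X\to\{1,2,\dots\}$, put
$\Delta=\{(x,i):0\le i<R(x)\}$ and identify $X$ with $X\times\{0\}$. We assume
the following.
\begin{enumerate}
\item \textbf{Partition}: up to a null set, $X$ is a countable disjoint union of
connected domains $X_i$, on each of which $R$ is constant.
\item \textbf{Polynomial tails}: for some $p>1$ and all $n\ge1$,
\[\Leb_X(R>n)\approx n^{-p},\qquad \Leb_X(R=n)\precsim n^{-p-1}.\]
\item \textbf{Dynamics and expansion}: $F(x,i)=(x,i+1)$ if $i+1<R(x)$, and
$F(x,R(x)-1)=(Gx,0)$. On each $X_i$ the return map $G=F^R$ is a $C^1$
diffeomorphism onto its image, and $|DG\,v|\ge\theta^{-1}|v|$ for a fixed
$\theta\in(0,1)$.
\item \textbf{Holes}: fix a center $z_0\in\bigcup_iX_i$ whose $G$-orbit avoids
the closure of $\bigcup_i\partial X_i$. A hole is a ball $H\subsetneq X$ with
$z_0\in H$. Let $s(x,y)$ be the first $j\ge0$ for which no $X_i$ contains both
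$G^jx$ and $G^jy$, and put
\[L=\min_{x,y\in H}s(x,y),\qquad \diam_\theta H=\theta^L.\]
Let $T$ be the transfer operator of $G$ with respect to $\Leb_X$, and
\[\oT\phi=\one_{H^c}T\phi,\qquad R_n\phi=T(\one_{R=n}\phi),\qquad
\oR_n\phi=\oT(\one_{R=n}\phi).\]
\item \textbf{Spectrum}: a complex Banach space $(B,\|\cdot\|)$ contains
$\one_X$ and embeds compactly in $L^1$. There are $\eta\in(0,1]$ and
$\bar\theta,\epsilon_1\in(0,1)$ such that for all holes with
$\Leb_X(H)\le\epsilon_1$, all $\phi\in B$, $n\ge1$ and measurable $A$,
\begin{gather}
\|T^n\phi\|+\|\oT^n\phi\|\precsim\bar\theta^n\|\phi\|+|\phi|_1,\label{LY}\\
\|R_n\|+\|\oR_n\|\precsim\Leb_X(R=n),\label{Rn}\\
|\one_{R>n}\phi|_1\precsim\Leb_X(R>n)\|\phi\|,\qquad
|\one_A\phi|_1\precsim\Leb_X(A)^\eta\|\phi\|.\label{small}
\end{gather}
\item \textbf{Simple eigenvalue}: $1$ is a simple eigenvalue of $T:B\to B$, and
the rest of the spectrum lies in the open unit disk. The eigenfunction $h$
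satisfies $h>0$, $h\approx1$ and $\int h=1$.
\end{enumerate}
The probability $d\mu_X=h\,d\Leb_X$ is $G$-invariant. Normalizing
$\sum_{i\ge0}F^i_*(\mu_X|_{R>i})$ gives an $F$-invariant probability
$\mu_\Delta$, whose restriction to $X$ is $\mu_\Delta(X)\mu_X$.
\end{definition}

\noindent\textbf{Escape rates}: we study the decay of $\mu_\Delta(\tau_H>n)$,
where $\tau_H=\inf\{n\ge1:F^n\in H\}$.

\begin{remark}\label{hyp}
This is \cite[Definition 1]{BS}, with $p=k+\beta$ and $\eta=\eta_s$, except that
two hypotheses have been deleted. We do not assume Lasota--Yorke inequalities
for the twisted operators $T(z^R\,\cdot)$ and $\oT(z^R\,\cdot)$ with $z\ne1$.
We also do not assume aperiodicity, that is, the invertibility of
$I-T(z^R\,\cdot)$ for $|z|=1$, $z\neq1$.
\end{remark}

\section{Main theorem}\label{main}

For $a\ge0$ and $n\ge1$ put
\[u_a=\mu_X(R>a)\approx(1+a)^{-p},\qquad b_n=\sum_{a+b=n-1}u_au_b.\]
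These numbers do not depend on $H$. Clearly $\sum_{i\ge n}u_i\approx n^{1-p}$.
Also $b_n\approx n^{-p}$, because $b_n\ge u_0u_{n-1}$, one factor in each term
of $b_n$ is $O(n^{-p})$, and $\sum_au_a<\infty$. Finally, let
\[M_H=\max_{0\le j<L}R(G^jz_0)\qquad(M_H=0\text{ if }L=0).\]

\begin{theorem}[Asymptotic expansion for polynomial escape rates]\label{thm}
Let $(\Delta,F,\mu_\Delta)$ be as in Definition \ref{tower}, and fix
\[0<\epsilon<\min\Big\{\frac{d\eta(p-1)}p,\ \frac{\log\bar\theta}{\log\theta}\Big\}.\]
There are $C,\sigma>0$ such that the following holds for every hole with
$0<\mu_X(H)<\sigma$.
\begin{enumerate}
\item The operator $\oT:B\to B$ has a leading eigenvalue $\lambda\in(0,1)$,
which is simple and isolated.
\item There are real numbers $e_n(H)$ with
$\sup_n|e_n(H)|\le C(\diam_\theta H)^\epsilon$ such that, for all $n\ge1$,
\begin{equation}\label{expansion}
\frac{\mu_\Delta(\tau_H>n)}{\mu_\Delta(X)}
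=\sum_{i\ge n}\mu_X(R>i)+\frac{\lambda+e_n(H)}{1-\lambda}\,b_n+O(K_Hn^{-p-1}),
\end{equation}
where $K_H=(1-\lambda)^{-p-7}+M_H(1-\lambda)^{-1}<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
Theorem \ref{thm} contains \cite[Theorem 1]{BS}, where $\lambda$ is written
$\mathring\lambda(1)$. There the constant $K_H$ is not specified, and the bound
for $e_n(H)$ is $C[(\diam_\theta H)^\epsilon+1-\lambda]$. The exponent given in
\cite[Section 5.5]{BS} is smaller than both $\eta(p-1)/(2p)$ and
$\log\bar\theta/\log\theta$, so it lies in our range.
\end{remark}

\section{Preliminary results}\label{prelim}

On $X$ we write $r_j=R\circ G^j$ and $N=\inf\{j\ge1:G^j\in H\}$. Since
$\oT\phi=T(\one_{H^c}\circ G\cdot\phi)$,
\begin{equation}\label{killed}
\int_A\oT^j\phi=\int_{\{N>j\}\cap G^{-j}A}\phi\qquad(\phi\in L^1,\ j\ge0).
\end{equation}

\subsection{The spectrum of the open operator}

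Hennion's theorem \cite{Hennion} says that if $B$ embeds compactly in $L^1$ and
$\|T^n\phi\|\precsim\bar\theta^n\|\phi\|+|\phi|_1$, then the essential spectral
radius of $T$ on $B$ is at most $\bar\theta$. With item 6 of Definition
\ref{tower}, and because $T$ preserves integrals, this gives $\rho\in(0,1)$ such
that
\begin{equation}\label{closed}
\|T^j-\Pi\|\precsim\rho^j,\qquad\text{where }\Pi\phi=h\int\phi.
\end{equation}
Put $\gamma=\Leb_X(H)^\eta$. We have
$(T^j-\oT^j)\phi=\sum_{i=1}^j\oT^{j-i}(\one_HT^i\phi)$, and $\oT$ does not
increase $L^1$ norms. So \eqref{LY} and \eqref{small} give
\begin{equation}\label{weak}
|(T^j-\oT^j)\phi|_1\precsim j\gamma\|\phi\|.
\end{equation}

\begin{lemma}[Spectral gap]\label{gap}
There are $\sigma>0$ and $\kappa\in(0,1)$ with the following property. If
$0<\mu_X(H)<\sigma$, then there are $\lambda\in(\kappa,1)$ and a rank one
projection $\oP$ such that $\oT\oP=\oP\oT=\lambda\oP$ and
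\[\|\oP\|\precsim1,\qquad 1-\lambda\precsim\gamma,\qquad
\|\oT^j-\lambda^j\oP\|\precsim\kappa^j\quad(j\ge0).\]
\end{lemma}

\begin{proof}
For $t>0$ consider the equivalent norm $\|\phi\|_*=|\phi|_1+t\|\phi\|$. By
\eqref{closed}, \eqref{weak} and \eqref{LY}, the operator $D=\oT^q-\Pi$
satisfies
\[|D\phi|_1\precsim(q\gamma+\rho^q)\|\phi\|,\qquad
\|D\phi\|\precsim\bar\theta^q\|\phi\|+|\phi|_1.\]
Hence $\|D\|_*\precsim t+\bar\theta^q+(q\gamma+\rho^q)/t$, with a constant
independent of $t$ and $q$. Fix $t$ small, then $q$ large, then $\sigma$ small,
so that $\|h\|_*\le2$ and so that $\mu_X(H)<\sigma$ implies
$\Leb_X(H)\le\epsilon_1$ and $\|D\|_*\le10^{-3}$. Note that $\|\Pi\|_*\le2$.

If $|\zeta|\ge1/3$ and $|\zeta-1|\ge1/3$, then
$(\zeta-\Pi)^{-1}=\Pi/(\zeta-1)+(I-\Pi)/\zeta$ has $*$-norm at most $15$. By the
Neumann series, $\zeta-\oT^q$ is invertible and
$\|(\zeta-\oT^q)^{-1}-(\zeta-\Pi)^{-1}\|_*\le1/4$. Let $\oP$ be the Riesz
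projection of $\oT^q$ for the disk $|\zeta-1|<1/3$. Integration over the circles
$|\zeta-1|=1/3$ and $|\zeta|=1/3$ gives
\[\|\oP-\Pi\|_*\le1/4,\qquad\|\oT^{qj}(I-\oP)\|_*\precsim3^{-j}.\]
By the first bound, $\Pi$ is injective on the range of $\oP$, and
$\varphi=\oP h$ satisfies $|\int\varphi-1|\le1/2$. Thus $\oP$ has rank one. It
commutes with $\oT$, so $\oT\oP=\lambda\oP$ with $|\lambda^q-1|<1/3$. In
particular $|\lambda|>\kappa:=3^{-1/q}$. The second bound and \eqref{LY} give
$\|\oT^j-\lambda^j\oP\|\precsim\kappa^j$.

It remains to locate $\lambda$. We have $\lambda^{-j}\oT^jh\to\varphi$ and
$\int\oT^jh=\mu_X(N>j)$. Therefore $\lambda=\lim_j\mu_X(N>j+1)/\mu_X(N>j)$ lies
in $(\kappa,1]$, and $\varphi\ge0$. Integrating $\oT\varphi=\lambda\varphi$ and
using \eqref{small}, we get
\[(1-\lambda)\int\varphi=\int_HT\varphi\precsim\gamma.\]
If $\lambda=1$, then $T\varphi$ vanishes on $H$, so
$T\varphi=\oT\varphi=\varphi$. Then $\varphi$ is a nonzero multiple of $h$ that
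vanishes on $H$, which is impossible.
\end{proof}

Lemma \ref{gap} proves item 1 of Theorem \ref{thm}. From now on
$0<\mu_X(H)<\sigma$. The lemma gives $\|\oT^j\|\precsim\lambda^j$, and hence
$\mu_X(N>j)\precsim\lambda^j$. In particular, $N$ and $\tau_H$ are finite almost
everywhere on $X$ and $\Delta$, respectively.

\subsection{Kac's formula}

\begin{lemma}[Kac]\label{kac}
Let $f$ preserve a probability $\nu$, and suppose that
$\tau=\inf\{j\ge1:f^j\in A\}$ is finite almost everywhere. Then for every
measurable $g\ge0$,
\[\int g\,d\nu=\int_A\sum_{0\le j<\tau}g\circ f^j\,d\nu.\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $g$ is bounded. Then
$I_j=\int_{\tau>j}g\circ f^j\,d\nu$ tends to $0$. Since
$\{\tau>j+1\}=f^{-1}(A^c\cap\{\tau>j\})$, invariance gives
$I_j-I_{j+1}=\int_{A\cap\{\tau>j\}}g\circ f^j\,d\nu$. Sum over $j\ge0$.
\end{proof}

\subsection{Inclusion--exclusion up to pairs}

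Fix $n\ge1$. A row of $x$ cells contains $(x-n)^+$ blocks of $n+1$ consecutive
cells. When rows of lengths $x$ and $y$ are joined, the number of blocks that
cross the junction is
\begin{equation}\label{psi}
\psi(x,y):=(x+y-n)^+-(x-n)^+-(y-n)^+=\sum_{a+b=n-1}\one_{x>a}\one_{y>b}.
\end{equation}
Here a block has $a+1$ cells to the left of the junction and $b+1$ to the right.
In particular $0\le\psi(x,y)\le\min\{x,y\}$. For positive integers
$x_1,\dots,x_m$ define the symmetric function
\[E_n(x_1,\dots,x_m)=\Big(\sum_jx_j-n\Big)^+-\sum_j(x_j-n)^+
-\sum_{i<j}\psi(x_i,x_j).\]
It vanishes when $m\le2$.

\begin{lemma}[The three largest terms]\label{three}
Let $m\ge3$ and $x_1\ge x_2\ge\dots\ge x_m$. Then $|E_n|\le m^2x_3$. Moreover,
$E_n=0$ unless
\[\text{\rm(i)}\quad mx_2>n/2\qquad\text{or}\qquad
\text{\rm(ii)}\quad n/2\le n-mx_2<x_1<n.\]
\end{lemma}

\begin{proof}
Joining the rows one at a time, we obtain
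\[E_n=\sum_{j=3}^m\Big[\psi(x_1+\dots+x_{j-1},x_j)-\sum_{i<j}\psi(x_i,x_j)\Big].\]
Each bracket is a difference of two numbers in $[0,mx_3]$, which proves the
bound. Suppose that (i) and (ii) both fail. Then $mx_2\le n/2$, and either
$x_1\le n-mx_2$ or $x_1\ge n$. In the first case $\sum_jx_j\le n$, so all terms
vanish. In the second case
$\psi(x_1+\dots+x_{j-1},x_j)=x_j=\psi(x_1,x_j)$, while $\psi(x_i,x_j)=0$ for
$2\le i<j$ because $x_i+x_j\le n$. So every bracket vanishes.
\end{proof}

\subsection{Scheme of the proof}

We evaluate $E_n$ at the excursion lengths $r_0,\dots,r_{N-1}$ and integrate
over $H$.
\begin{enumerate}
\item By Lemma \ref{kac}, the three parts of $E_n$ integrate to the left side of
\eqref{expansion}, to $\sum_{i\ge n}u_i$, and to a pair term $P_n$.
\item By Lemma \ref{three}, the integral of $|E_n|$ decays at least as fast as
$n^{-p-1}$.
\item By \eqref{psi}, $b_n$ is the mean of $\psi$ at two independent copies of
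$R$. We use Lemma \ref{gap} to show that $(1-\lambda)P_n$ is close to $b_n$.
\end{enumerate}

\section{Proof of Theorem \ref{thm}}\label{proofsec}

\subsection{The survival probability in terms of excursions}

Define
\[P_n=\sum_{a+b=n-1}\ \sum_{j\ge1}\mu_X(r_0>a,\ r_j>b,\ N>j).\]
This is finite because $\mu_X(N>j)\precsim\lambda^j$.

\begin{lemma}\label{identity}
For every $n\ge1$,
\[\frac{\mu_\Delta(\tau_H>n)}{\mu_\Delta(X)}
=\sum_{i\ge n}u_i+P_n+\int_HE_n(r_0,\dots,r_{N-1})\,d\mu_X.\]
\end{lemma}

\begin{proof}
On $X$ we have $\tau_H=r_0+\dots+r_{N-1}$. Also $\tau_H\circ F^i=\tau_H-i$ for
$i<\tau_H$, and $N\circ G^i=N-i$ for $i<N$. Apply Lemma \ref{kac} with $A=H$
three times: to $F$ with $g=\one_{\tau_H>n}$, to $G$ with
$g=(R-n)^+=\sum_{i\ge n}\one_{R>i}$, and to $G$ with
$g=\sum_{0<j<N}\psi(r_0,r_j)$. By \eqref{psi}, the last function has
$\mu_X$-integral $P_n$. We obtain
\begin{align*}
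\frac{\mu_\Delta(\tau_H>n)}{\mu_\Delta(X)}
&=\int_H\Big(\sum_{0\le j<N}r_j-n\Big)^+d\mu_X,\\
\sum_{i\ge n}u_i&=\int_H\sum_{0\le j<N}(r_j-n)^+\,d\mu_X,\\
P_n&=\int_H\sum_{0\le i<j<N}\psi(r_i,r_j)\,d\mu_X.
\end{align*}
Subtract the last two identities from the first.
\end{proof}

\subsection{The remainder}

\begin{lemma}\label{remainder}
For every $n\ge1$,
\[\int_H|E_n(r_0,\dots,r_{N-1})|\,d\mu_X\precsim(1-\lambda)^{-p-7}n^{-p-1}.\]
\end{lemma}

\begin{proof}
Fix $m\ge3$, distinct indices $i_1,i_2,i_3\in\{0,\dots,m-1\}$ and positive
integers $x_1,x_2,x_3$. Then
\[\mu_X(N\ge m,\ r_{i_1}=x_1,\ r_{i_2}=x_2,\ r_{i_3}=x_3)
=\int W_{m-1}\cdots W_0h.\]
Here $W_{i_l}=\oR_{x_l}$ for $l=1,2,3$ and $W_i=\oT$ for the other indices,
except that the last factor $W_{m-1}$ is the corresponding closed operator,
$R_{x_l}$ or $T$. The factors $\oT$ form at most four runs, of total length at
least $m-4$. Since $\|\oT^j\|\precsim\lambda^j$ and $\lambda>\kappa$, it follows
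from \eqref{Rn} that this measure is $O(\lambda^m(x_1x_2x_3)^{-p-1})$.

On $\{N=m\}$ there are at most $m^3$ choices for the positions of the three
largest excursion lengths $x_1\ge x_2\ge x_3$. By Lemma \ref{three},
\[\int_{N=m}|E_n|\,d\mu_X\precsim m^5\lambda^m\sum_{x_3\ge1}x_3^{-p}
\sum_{\substack{x_1\ge x_2\\ \text{(i) or (ii)}}}(x_1x_2)^{-p-1}.\]
The sum over $x_3$ converges because $p>1$. For the same reason $2p>p+1$, so the
pairs satisfying (i) contribute at most
\[\Big(\sum_{x>n/(2m)}x^{-p-1}\Big)^2\precsim\min\{1,m/n\}^{2p}\le(m/n)^{p+1}.\]
In case (ii), each $x_2$ allows at most $mx_2$ values of $x_1$, all larger than
$n/2$. These pairs contribute
$O(mn^{-p-1}\sum_{x_2}x_2^{-p})=O(mn^{-p-1})$. Hence
$\int_{N=m}|E_n|\,d\mu_X\precsim m^{p+6}\lambda^mn^{-p-1}$. Finally,
$\sum_mm^{p+6}\lambda^m\precsim(1-\lambda)^{-p-7}$.
\end{proof}

\subsection{The pair term}

For $j<L$, the set $G^jH$ lies in the partition element that contains $G^jz_0$.
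This has two consequences. First,
$\Leb_X(G^{j+1}H)\ge\theta^{-d}\Leb_X(G^jH)$ for $j<L$, so
$\Leb_X(H)\le\theta^{dL}$. Thus $L$ and $M_H$ are finite, and
\begin{equation}\label{omega}
(L+1)(1-\lambda)\precsim(L+1)\gamma\le\omega:=(L+1)\theta^{d\eta L}\precsim1.
\end{equation}
Second, if $G^ix\in H$ for some $1\le i\le L$, then
$r_L(x)=R(G^{L-i}z_0)\le M_H$. So $\{r_L>M_H\}\subseteq\{N>L\}$, and
\eqref{killed} gives
\begin{equation}\label{blind}
\int_{R>b}\oT^L\phi=\int_{R>b}T^L\phi\qquad(b\ge M_H,\ \phi\in L^1).
\end{equation}

For $a\ge0$ put
\[g_a=\oT(\one_{R>a}h)=\sum_{x>a}\oR_xh,\qquad v_a=\oP g_a-u_ah.\]
By \eqref{Rn}, $\|g_a\|+\|v_a\|\precsim u_a$. By \eqref{killed}, Lemma \ref{gap}
and \eqref{small},
\[\sum_{j\ge1}\mu_X(r_0>a,\ r_j>b,\ N>j)=\sum_{j\ge0}\int_{R>b}\oT^jg_a
=\frac1{1-\lambda}\int_{R>b}\oP g_a+O(u_au_b).\]
Summing over $a+b=n-1$, we get
\begin{equation}\label{pair}
(1-\lambda)P_n=b_n+V_n+O\big((1-\lambda)b_n\big),\qquad
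V_n:=\sum_{a+b=n-1}\int_{R>b}v_a.
\end{equation}

\begin{lemma}\label{proj}
For all $a,b\ge0$ we have $|\int_{R>b}v_a|\precsim u_a\min\{\omega,u_b\}$. If
$b\ge M_H$, then also $|\int_{R>b}v_a|\precsim(\bar\theta^L+\omega)u_au_b$.
\end{lemma}

\begin{proof}
For every $j\ge0$,
\[v_a=\big[(1-\lambda^j)\oP+(\lambda^j\oP-\oT^j)+(\oT^j-T^j)+(T^j-\Pi)\big]g_a
-\Big(u_a-\int g_a\Big)h.\]
By \eqref{Rn} and \eqref{small},
$u_a-\int g_a=\int_H\sum_{x>a}R_xh=O(\gamma u_a)$. So Lemma \ref{gap},
\eqref{weak} and \eqref{closed} give
$|v_a|_1\precsim((j+1)\gamma+\kappa^j+\rho^j)u_a$. Take $j=cL$, where $c$ is a
fixed positive integer with $\max\{\kappa,\rho\}^c\le\theta^{d\eta}$. Then
\[|v_a|_1\precsim\omega u_a.\]
Together with $\|v_a\|\precsim u_a$ and \eqref{small}, this proves the first
bound.

For $b\ge M_H$, apply \eqref{blind} to $\phi=\oP g_a=u_ah+v_a$. Since
$\oT^L\phi=\lambda^L\phi$ and $T^Lh=h$,
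\[\int_{R>b}v_a=(1-\lambda^L)\int_{R>b}\phi+\int_{R>b}T^Lv_a.\]
Here $(1-\lambda^L)\|\phi\|\precsim\omega u_a$ by \eqref{omega}, and
$\|T^Lv_a\|\precsim(\bar\theta^L+\omega)u_a$ by \eqref{LY}. The second bound now
follows from \eqref{small}.
\end{proof}

\subsection{The final step of the proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Item 1 is contained in Lemma \ref{gap}. By Lemmas \ref{identity} and
\ref{remainder}, it remains to compare $P_n$ with the second term on the right
of \eqref{expansion}.

Suppose that $n\ge2M_H$. Define the real number
$e_n(H)=(1-\lambda)P_n/b_n-\lambda$, so that this term equals $P_n$. By
\eqref{pair} and \eqref{omega}, $e_n(H)=V_n/b_n+O(\omega)$. By the second bound
of Lemma \ref{proj}, the terms of $V_n$ with $b\ge n/2$ add up to
$O((\bar\theta^L+\omega)b_n)$. In the other terms
$u_a\precsim n^{-p}\approx b_n$. By the first bound, the modulus of their sum is
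at most a constant times
\[b_n\sum_{b\ge0}\min\{\omega,(1+b)^{-p}\}
\le b_n\int_0^\infty\min\{\omega,x^{-p}\}\,dx
=\frac p{p-1}\,\omega^{1-1/p}b_n.\]
Since $\omega\precsim1$, we obtain
\[|e_n(H)|\precsim\bar\theta^L+\omega^{1-1/p}
\le\bar\theta^L+(L+1)\theta^{Ld\eta(p-1)/p}.\]
By the choice of $\epsilon$, this gives
$|e_n(H)|\le C\theta^{\epsilon L}=C(\diam_\theta H)^\epsilon$, with $C$
independent of $n$ and $H$.

If $n<2M_H$, put $e_n(H)=0$. The first bound of Lemma \ref{proj} gives
$V_n=O(b_n)$, so by \eqref{pair},
\[\Big|P_n-\frac\lambda{1-\lambda}b_n\Big|\precsim\frac{b_n}{1-\lambda}
\precsim\frac{M_H}{1-\lambda}\,n^{-p-1}.\]
Thus \eqref{expansion} holds for all $n\ge1$.
\end{proof}

\section{Where and when orbits prefer to visit}\label{where}

In \cite[Section 6]{BS}, the hypotheses are verified for one-dimensional
intermittent maps and for the two-dimensional maps of \cite{EMV}, and the
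asymptotics of $1-\lambda$ are computed. That work concerns particular models,
and we do not repeat it. It leads to a comparison of two holes for all
sufficiently large $n$ \cite[Section 7]{BS}. Our bound for the remainder gives
a time from which such a comparison holds.

\begin{corollary}
Suppose that Definition \ref{tower} holds for each of two centers, and fix
$t\in(0,1]$. There are $\delta,C'>0$ with the following property. Let $H_1,H_2$
be holes of positive measure at these centers, with $\diam_\theta H_i<\delta$,
whose eigenvalues satisfy $1-\lambda_2\ge(1+t)(1-\lambda_1)$. Then
\[\mu_\Delta(\tau_{H_1}>n)>\mu_\Delta(\tau_{H_2}>n)\qquad\text{for all }
n\ge C'(1-\lambda_1)(K_{H_1}+K_{H_2}).\]
\end{corollary}

\begin{proof}
Since $\Leb_X(H_i)\le(\diam_\theta H_i)^d$, we can choose $\delta$ so that
Theorem \ref{thm} applies to both holes and $|e_n(H_i)|\le t/6$. The
coefficient of $b_n$ in \eqref{expansion} equals $(1+e_n(H))/(1-\lambda)-1$. So
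the coefficient for $H_1$ exceeds the one for $H_2$ by at least
\[\frac1{1-\lambda_1}\Big(1-\frac t6-\frac{1+t/6}{1+t}\Big)
\ge\frac t{4(1-\lambda_1)}.\]
Since $b_n\approx n^{-p}$, the resulting difference exceeds the two remainders
in the stated range of $n$, provided $C'$ is large enough.
\end{proof}

\end{document}
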